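\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Sier}{\mathcal S}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{Links in the Sierpi\'nski tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine which tame links are contained in the Sierpi\'nski tetrahedron. They are the links that can be cut along four-punctured spheres into rational tangles and copies of a single piece, the pentangle, and all of them already appear among the edges of a finite iteration. This disproves the conjecture of Broden, Espinosa, Nazareth and Voth that the fractal contains every knot. We also show that it contains every algebraic link, and that the only nontrivial torus knots it contains are $T(2,q)$, $T(3,4)$, $T(3,5)$, $T(3,7)$ and $T(3,8)$.
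\end{abstract}

\maketitle

\section{Introduction}
Self-similar sets are natural hosts for knots and links. Every knot can be drawn on the Menger sponge \cite{BENV}, and every link can be traced in the tangency graph of suitable Apollonian sphere packings \cite{RR}. The Sierpi\'nski tetrahedron is a much thinner host, since each of its cells is attached to the rest by at most four points. Here we adapt the tangle construction of \cite{RR} to this fractal and obtain a complete description of the tame links that it contains.

\subsection{Main results}
Ram\'irez Alfons\'in and Rasskin \cite{RR} build algebraic links inside a packing by placing a tangle in a tetrahedron, with its ends at the corners, and performing Conway's operations with symmetries of the packing. We use their idea in both directions. The four contractions that define the Sierpi\'nski tetrahedron give an operation on tangles. It generates a class of links that we call \emph{pentangular}, and all of these can be drawn on the edges of a finite iteration (Theorem \ref{thm:build}). Conversely, any tame link in the fractal can be taken apart by the same operation in finitely many steps. Hence a tame link lies in the fractal if and only if it is pentangular (Theorem \ref{thm:main}). This has three consequences.

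\subsubsection{Knots in the limit set}
Broden, Espinosa, Nazareth and Voth \cite{BENV} found all pretzel knots in the Sierpi\'nski tetrahedron and proposed the following (see also \cite{Es}).

\begin{conj}\label{conj}
Every tame knot lies in the Sierpi\'nski tetrahedron.
\end{conj}

Using the spherewidth of Lunel and de Mesmay \cite{LM}, Espinosa \cite{Es} recently showed that the torus knots $T(p,q)$ with $\min(p,q)>9$ do not lie in the edge graph of any \emph{finite} iteration. He left Conjecture \ref{conj} open, together with the question of whether the limit set contains tame knots that appear in no finite iteration. The difficulty is that a tame knot may be presented with slipknots at every scale, so its intersection with a small cell need not be a trivial tangle. We prove that the limit set contains no new tame links, and that Conjecture \ref{conj} is false.

\subsubsection{Algebraic links}
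The positive result of \cite{BENV} extends from pretzel knots to all algebraic links, and to a large family of links on Conway's polyhedron $6^*$ (Corollary \ref{cor:algebraic}).

\subsubsection{Torus knots}
A prime knot in the fractal with no essential Conway sphere has bridge number at most four and Turaev genus at most two (Theorem \ref{thm:obstruction}). A refinement of these bounds gives the exact list of torus knots in the fractal (Theorem \ref{thm:torus}). In particular, $T(4,5)$ and $T(3,10)$ are counterexamples to Conjecture \ref{conj}.

\subsection{Organization of the paper}
Section \ref{sec:background} recalls the fractal, tangles and the pentangle.
\medskip

Section \ref{sec:skeletal} constructs the pentangular links in the finite iterations.
\medskip

Section \ref{sec:limit} proves that the limit set contains no other tame links.
\medskip

Section \ref{sec:outside} derives the obstructions and treats the torus knots.

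\subsection{Acknowledgement of sources}
The building blocks of Section \ref{sec:skeletal} are modelled on the orthocubic tangles of \cite{RR}. The pentangle and its hyperbolic double cover are known from the study of Dehn fillings \cite{DT,MPR,BDH}. The disc surgery in Lemma \ref{lem:straight} follows the straightening argument of Pardon \cite[Section 2.3]{Pa}. Lemmas \ref{lem:swap} and \ref{lem:replace} are a version for tangles of Fox's re-embedding technique \cite{Fox}.

\section{General background}\label{sec:background}

\subsection{The Sierpi\'nski tetrahedron}
Let $\Delta\subset\mathbb R^3$ be the regular tetrahedron with corners
\[
\NE=(1,1,1),\quad \NW=(-1,1,-1),\quad \SW=(-1,-1,1),\quad \SE=(1,-1,-1).
\]
For each corner $c$, put $f_c(x)=(x+c)/2$. The \emph{cells of level $n$} are the images of $\Delta$ under compositions of $n$ of these maps. Let $\Delta_n$ be their union and $G_n$ the union of their edges. The \emph{Sierpi\'nski tetrahedron} is $\Sier=\bigcap_n\Delta_n$, and we have $G_n\subset G_{n+1}\subset\Sier$.

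Two distinct cells of the same level are either disjoint or share one corner, called a \emph{junction}. A junction belongs to exactly two cells of that level. These are mirror images in a plane that meets them only at the junction.
\medskip

A link in $S^3=\mathbb R^3\cup\{\infty\}$ is \emph{tame} if an orientation-preserving homeomorphism of $S^3$ takes it to a polygonal link. Links are compared up to such homeomorphisms, and a link \emph{lies in} a set if it is equivalent to a subset of it. All our links are tame. Except for the given link and the homeomorphism $h$ in Lemma \ref{lem:straight}, we work in the piecewise linear (PL) category. A \emph{trivial ball} for a link is a ball that meets it in a single unknotted arc.

\subsection{Tangles}
A \emph{tangle} is a pair $(B,t)$, where $B$ is a ball and $t$ is a properly embedded compact $1$-manifold with four endpoints. Closed components are allowed. A \emph{tangle in $\Delta$} has its endpoints at the corners and is considered up to isotopy fixing $\partial\Delta$. If it is drawn touching $\partial\Delta$ elsewhere, it is understood to be pushed slightly inside. Diagrams come from the projection to the plane $z=0$, which maps $\Delta$ onto a square.

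The three pairs of opposite edges of $\Delta$ are the \emph{elementary tangles}: $t_0$ consists of the northern and southern edges, $t_\infty$ of the eastern and western edges, and $t_1$ of the diagonals, with $\NE$--$\SW$ on top. The \emph{sum} $a+b$ attaches the eastern ends of $a$ to the western ends of $b$. The closure $N(t)$ adds a northern and a southern arc to $t$, and the closure $D(t)$ adds an eastern and a western arc. A tangle is \emph{rational} if it is homeomorphic to $(\Delta,t_0)$. \emph{Algebraic links} are the closures of the tangles generated from rational ones by sums, rotations and reflections.

A \emph{compressing disc} of $(B,t)$ is a properly embedded disc in $B\setminus t$ whose boundary bounds no disc in $\partial B\setminus t$. By parity, it has two endpoints of $t$ on each side. A tangle that has such a disc is \emph{compressible}. We use three standard facts \cite{Co,Cr,FM}.

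\begin{enumerate}[label=$(\mathcal T_{\arabic*})$]
\item Let $\Mod$ be the group of isotopy classes of homeomorphisms of $\partial\Delta$ that permute the corners, including those that reverse orientation. It acts on tangles in $\Delta$ by coning. It is generated by the symmetries of $\Delta$ and a half-twist about an edge. The rational tangles form the orbit of $t_0$.
\item A rational tangle is determined by its \emph{slope}, the isotopy class of the boundary of a compressing disc. Slopes are identified with $\mathbb Q\cup\{\infty\}$ so that $t_0,t_1,t_\infty$ have the \emph{elementary slopes} $0,1,\infty$. The \emph{distance} between reduced fractions $a/b$ and $c/d$ is $|ad-bc|$. Two rational tangles glued along their boundaries form the unknot exactly when their slopes are at distance one.
\item A rational tangle of positive slope has a diagram obtained from $t_1$ by repeatedly \emph{doubling} a crossing, that is, replacing it by two copies of itself placed side by side or one above the other. For a negative slope one starts from the opposite crossing.
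\end{enumerate}

\subsection{The pentangle}
Truncate a regular $4$-simplex at its five vertices. The boundary is a $3$-sphere made of five small tetrahedra and five truncated tetrahedra. The \emph{pentangle} is the union of the truncated tetrahedra, together with the ten arcs that remain of the edges of the simplex. In other words, it is the exterior of the vertices of the complete graph $K_5$, embedded as the $1$-skeleton of the simplex. Every permutation of the vertices induces a symmetry of the pentangle. Each boundary sphere is the surface of a tetrahedron with the ends of the arcs at its corners, and so it carries three elementary slopes.

A link or a tangle is \emph{pentangular} if finitely many disjoint spheres, each crossing it transversally in four points, cut it into pieces homeomorphic to the pentangle or to a rational tangle. The dual graph of such a decomposition is a tree. A \emph{filling} of the pentangle is a link obtained by gluing a rational tangle to each of its five boundary spheres.
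\medskip

For tangles $a,b,c,d$ in $\Delta$, define
\[
\Pi(a,b,c,d)=f_{\NW}(a)\cup f_{\NE}(b)\cup f_{\SW}(c)\cup f_{\SE}(d).
\]
The six junctions are $(\pm1,0,0)$, $(0,\pm1,0)$ and $(0,0,\pm1)$. The last two have the same projection and produce the central crossing of Figure \ref{fig:pi}. If a fifth tangle is placed outside, the five tangles and this crossing occupy the vertices of the octahedral graph, which is Conway's polyhedron $6^*$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,thick]
\draw (-1.8,1.8)--(1.8,-1.8);
\fill[white] (0,0) circle (.15);
\draw (-1.8,-1.8)--(1.8,1.8);
\draw (-1,1) to[bend left=40] (1,1);
\draw (1,1) to[bend left=40] (1,-1);
\draw (1,-1) to[bend left=40] (-1,-1);
\draw (-1,-1) to[bend left=40] (-1,1);
\foreach \x/\y/\n in {-1/1/a,1/1/b,-1/-1/c,1/-1/d}
  \node[circle,draw,fill=white,minimum size=7mm] at (\x,\y) {$\n$};
\end{tikzpicture}
\caption{The tangle $\Pi(a,b,c,d)$.}\label{fig:pi}
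\end{figure}

\begin{lem}\label{lem:pent}
Shrink $\Delta_1$ slightly towards the centre of $\Delta$, and then shrink each of its cells slightly about its own centre. Join by a segment each of the ten pairs of corners that have been separated. The part of $\Delta$ outside the four cells, with these segments, is homeomorphic to the pentangle. The homeomorphism respects the edges of the five boundary tetrahedra.
\end{lem}

\begin{proof}
Each edge of $\Delta$ cobounds a thin planar hexagon with two edges of cells and three of the segments. Under each face of $\Delta$, three edges of cells and three segments bound another planar hexagon. These ten hexagons cut the region into five balls, a central one and one under each face. Each ball is bounded by four hexagons and four triangles. The incidences are those of the truncated simplex, so the homeomorphism can be built cell by cell.
\end{proof}

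In particular, $\Pi$ takes pentangular tangles to a pentangular tangle.

\section{Skeletal representations of pentangular links}\label{sec:skeletal}

Call a tangle in $\Delta$ \emph{skeletal} if it has a representative contained in some $G_n$.

\begin{thm}\label{thm:build}
Every pentangular link lies in $G_n$ for some $n$.
\end{thm}

\begin{proof}
We first list the building blocks that are available in the graphs $G_n$.

\begin{enumerate}[label=$(\mathcal S_{\arabic*})$]
\setcounter{enumi}{-1}
\item The \emph{elementary tangles} are contained in $G_0$.

\item The \emph{symmetries} of $\Delta$ preserve every $G_n$.

\item If $a,b,c,d\subset G_n$, then $\Pi(a,b,c,d)\subset G_{n+1}$.

\item The \emph{sum} is given by $a+b\simeq\Pi(a,b,t_\infty,t_\infty)$. Indeed, the two northern cells are joined directly at $(0,1,0)$. They are also joined by the path through $(0,0,-1)$, $(0,-1,0)$, $(0,0,1)$. The triangle spanned by this path meets no other strand, so the path can be pushed to a vertical segment. The remaining two edges lead straight to $\SW$ and $\SE$.

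\item The map $H\colon t\mapsto t+t_1$ is a \emph{half-twist} about the eastern edge. The reflection $\sigma$ of $\Delta$ that exchanges $\NE$ and $\SE$ preserves this edge, so $H^{-1}=\sigma H\sigma$. Hence $H$ and $H^{-1}$ both preserve skeletal tangles.

\item If $t\subset G_n$, then the \emph{closure} $N(t)$ lies in $G_{n+2}$. To see this, add to $f_{\NW}(t)$ the path through $(-1,0,0)$, $(0,-1,0)$, $(0,0,-1)$ and the segment from $(0,1,0)$ to $\NE$. The result $t'\subset G_{n+1}$ is $t$ with its southern ends joined, and its free ends are $\NW$ and $\NE$. Now add to $f_{\SW}(t')$ the path through $(-1,0,0)$, $(0,1,0)$, $(0,0,1)$. Each added path bounds, with an edge of the cell being closed, a face of the octahedral hole of $\Delta_1$. So we obtain $N(t)$.
\end{enumerate}

By $(\mathcal S_1)$, $(\mathcal S_4)$ and $(\mathcal T_1)$, the set of skeletal tangles is invariant under $\Mod$. By $(\mathcal S_0)$, it contains all rational tangles.

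We show that every pentangular tangle $t$ in $\Delta$ is skeletal, by induction on the number of pentangles. If there are none, $t$ is rational. Otherwise the piece adjacent to $\partial\Delta$ is a pentangle. By Lemma \ref{lem:pent} and the symmetry of the pentangle, $t$ is the image under $\Mod$ of some $\Pi(a,b,c,d)$, where $a,b,c,d$ are pentangular with fewer pentangles. So $t$ is skeletal by $(\mathcal S_2)$.

Finally, a leaf of the dual tree of a pentangular link is a rational tangle. The link is therefore $N(t)$ for a pentangular tangle $t$, and $(\mathcal S_5)$ applies.
\end{proof}

\begin{cor}\label{cor:algebraic}
The following links are pentangular, and so lie in $\Sier$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item all algebraic links;
\item all links with a diagram on $6^*$ that has a single crossing at one vertex and rational tangles at the other five.
\end{enumerate}
\end{cor}

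\begin{proof}
By $(\mathcal S_3)$, a sum of pentangular tangles is pentangular, which gives (a). For (b), put the vertex opposite to the single crossing at infinity. After a quarter turn, if necessary, the diagram is that of Figure \ref{fig:pi} closed by a rational tangle.
\end{proof}

\begin{lem}\label{lem:sums}
Split unions and connected sums of pentangular links are pentangular.
\end{lem}

\begin{proof}
Every component of a pentangular link passes through a rational piece. Otherwise it would give a closed walk without backtracking in the dual tree, because each arc of the pentangle joins two different boundary spheres.

Thus two pentangular links with chosen components can be written as $D(a)$ and $D(b)$, with $a$ and $b$ pentangular, so that the eastern closing arc of $a$ and the western closing arc of $b$ belong to the chosen components. Then $D(a+b)$ is a connected sum along these components. The sum with the other matching of orientations is obtained by first rotating $b$ by $\pi$ about the $x$-axis. The split union is $D(a+t_\infty+b)$.
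\end{proof}

\section{Tame links in the limit set}\label{sec:limit}

We now reverse the construction. A tame link in $\Sier$ will first be made polygonal, and then made simple inside the small cells.

\subsection{Cellular links}
Fix $n$. Enlarge every cell of level $n$ slightly about its centre, and truncate it at each of its junctions by the corresponding mirror plane. We call the resulting convex polyhedra \emph{blocks}. Two blocks meet only if their cells share a junction $v$, and then they meet in a small triangle $Q_v$, the \emph{gate} at $v$. The union $W_n$ of the blocks contains $\Delta_n$ in its interior, and $\Delta_n\cap Q_v=\{v\}$.

A polygonal link is \emph{$n$-cellular} if it is contained in $\inte W_n$ and meets each gate transversally in at most one point. A ball is \emph{simple} for a link if it is disjoint from the link, or is a trivial ball, or meets the link in a rational tangle.

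\begin{prop}\label{prop:cellular}
An $n$-cellular link for which all blocks are simple is pentangular.
\end{prop}

\begin{proof}
Slide the intersections with the gates to the junctions, and squeeze each block radially onto its cell. The link $L$ is then the result of $n$ rounds of the operation $\Pi$, where now some corners may be unused.

Apply Lemma \ref{lem:pent} in every cell of level less than $n$. This gives disjoint spheres, one for each cell of level at most $n$, that cross $L$ in $0$, $2$ or $4$ points. The pieces are the empty exterior of $\Delta$, the simple balls of level $n$, and pentangles from which some arcs have been deleted. In a piece of the last kind, the remaining arcs form a subgraph $\Gamma\subset K_5$ in which all degrees are even.

Cut along the spheres with $0$ or $2$ points, and cap off with empty or trivial balls. This expresses $L$ through split unions and connected sums. By Lemma \ref{lem:sums}, it suffices to show that each nonempty summand is pentangular. The simple balls give only rational pieces, unknots and empty summands. A piece of the last kind becomes, after capping, the exterior of the vertices of degree four in $(S^3,\Gamma)$.

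If $\Gamma=K_5$, this is the pentangle. Otherwise $\Gamma$ misses an edge $xy$. Then $\Gamma$ is contained in the $2$-sphere formed by the six triangles of the simplex that contain exactly one of $x$ and $y$. Moreover, $x$ and $y$ have degree at most two, so at most two vertices have degree four.
\begin{itemize}
\item If there are two, $\Gamma$ consists of four paths between them. The piece is the product of a sphere with four marked points and an interval, and it can be absorbed into a neighbouring piece.
\item If there is one, $\Gamma$ consists of two triangles sharing that vertex, and the piece is a rational tangle.
\item If there is none, the summand is empty or is the unknot $N(t_\infty)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Straightening at the junctions}
We use Moise's theorem that every homeomorphism of $S^3$ is a uniform limit of PL homeomorphisms \cite{Mo}.

\begin{lem}\label{lem:straight}
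Let $L\subset\Sier$ be a tame link. For all large $n$, it is equivalent to an $n$-cellular link $L'$ such that every block meeting $L'$ is contained in the interior of a trivial ball for $L'$.
\end{lem}

\begin{proof}
Write $L=h(L_0)$, where $L_0$ is polygonal and $h$ is an orientation-preserving homeomorphism of $S^3$. Cover $L_0$ by the interiors of finitely many trivial balls. There is $\eta>0$ such that every set of diameter less than $\eta$ that meets $L_0$ is contained in one of these interiors. Take $n$ so large that $h^{-1}(X)$ has diameter less than $\eta/2$ whenever $X$ is the union of a block and its neighbours.

Let $R_v\subset W_n$ be thin, pairwise disjoint, two-sided collars of the gates. Each $R_v$ is a ball in which $Q_v$ is properly embedded. For every junction $v\in L$, choose an arc $I_v\subset L_0$ with $h^{-1}(v)$ in its interior and $h(I_v)\subset\inte R_v$. Since $L\cap Q_v\subset\{v\}$, there is a regular neighbourhood $V_0=L_0\times D^2$ so thin that:
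\begin{itemize}
\item $h(V_0)\subset\inte W_n$, and $h(V_0)$ misses $Q_v$ if $v\notin L$;
\item if $v\in L$, then $h(I_v\times D^2)\subset\inte R_v$ and $h((L_0\setminus\inte I_v)\times D^2)$ misses $Q_v$.
\end{itemize}
Choose a PL homeomorphism $g$ so close to $h$ that these conditions also hold for $g$, and that every $g^{-1}(X)$ has diameter less than $\eta$. Put $V=g(V_0)$. If $g$ is close enough, then $h|_{L_0}$ is homotopic to $g|_{L_0}$ inside $\inte V$. We may also assume that $\partial V$ is transverse to the gates.

Fix a junction $v\in L$. The intersection $Q_v\cap\partial V$ consists of circles in the annulus $A=g(I_v\times\partial D^2)$. If one of them bounds a disc in $A$, choose an innermost such disc. Substitute it for the subdisc of $Q_v$ with the same boundary, and push it slightly off $\partial V$. This lowers the number of circles and creates no intersection with $L$, because $L\subset\inte V$. Repeating, we obtain a properly embedded disc $Q\subset R_v$ with $\partial Q=\partial Q_v$ and $Q\cap L\subset\{v\}$, which meets $\partial V$ only in meridians lying in $A$.

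Each of these meridians has linking number $\pm1$ with a component of $g(L_0)$, and hence with a component of $L$. So the subdisc of $Q$ that it bounds meets $L$, and must contain $v$. The meridians are therefore nested in $Q$. If there are none, $Q$ misses $V$. Otherwise, replace the subdisc bounded by the outermost one with a meridian disc of $g(I_v\times D^2)$ that crosses $g(L_0)$ once. In both cases we get a properly embedded disc $Q_v'\subset R_v$, with the same boundary as $Q_v$, which crosses $g(L_0)$ transversally at most once.

By Alexander's theorem, some PL homeomorphism of $R_v$, fixed on $\partial R_v$, takes $Q_v'$ to $Q_v$. Let $k$ be the homeomorphism of $S^3$ that combines these for all $v\in L$ and is the identity elsewhere. Then $L'=kg(L_0)$ is $n$-cellular. For any block $B$, the set $k^{-1}(B)$ is contained in the union of $B$ and its neighbours. Hence $(kg)^{-1}(B)$ has diameter less than $\eta$, and the last assertion follows.
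\end{proof}

\subsection{Replacing the small tangles}
The blocks given by Lemma \ref{lem:straight} need not be simple, since a tangle that is not rational can still be part of an unknotted arc. We remove such tangles one at a time. For a tangle $(B,t)$ and a slope $\gamma$ on its boundary, let $t(\gamma)$ be the link obtained by attaching the rational tangle of slope $\gamma$.

\begin{lem}\label{lem:unique}
All compressing discs of a tangle have the same slope.
\end{lem}

\begin{proof}
Suppose that $E_1$ and $E_2$ have different slopes. Put their boundaries in minimal position, so that they intersect without bigons. Remove the closed curves of $E_1\cap E_2$ by exchanging innermost subdiscs. An outermost arc of intersection cuts off a half-disc of $E_1$. Its boundary arc on the sphere separates the two endpoints on one side of $\partial E_2$. Gluing this half-disc to a half of $E_2$ gives a disc that misses the tangle and has exactly one endpoint on one side. This contradicts parity.
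\end{proof}

\begin{lem}\label{lem:swap}
Let a sphere split a link $L$ into tangles $(B,t)$ and $(B',t')$. Suppose that $E$ is a compressing disc of $t'$ and that $t(\partial E)$ is the unknot. Then there are a rational tangle $t^*$ in $B$ and a homeomorphism of $S^3$ that takes $L$ to $t^*\cup t'$. The homeomorphism is supported in the union of $B$ and an arbitrarily thin neighbourhood of $E$.
\end{lem}

\begin{proof}
Let $Y\cong S^2\times[0,1]$ be the union of $B$ and a thin $2$-handle along $E$. Each boundary sphere of $Y$ meets $L$ twice, and capping both with trivial balls gives the unknot $t(\partial E)$. Two disjoint trivial balls can be shrunk along the knot to small balls around two of its points. Hence $(Y,t)$ is the product of a sphere with two marked points and an interval.

By $(\mathcal T_2)$, the same holds for $(Y,t^*)$ whenever the rational tangle $t^*$ has slope at distance one from $\partial E$. Such tangles differ by half-twists along $\partial E$, so they realize both ways of joining the two points on one boundary sphere to the two points on the other. Choose $t^*$ that joins them as $t$ does.

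The two product structures give a homeomorphism $(Y,t)\to(Y,t^*)$ that is the identity on one boundary sphere. On the other sphere it preserves orientation and fixes both marked points, so it is isotopic to the identity relative to them. We can thus make it the identity on $\partial Y$ and extend it to $S^3$.
\end{proof}

\begin{lem}\label{lem:replace}
Let $B_1,\dots,B_m$ be disjoint balls whose boundaries cross a polygonal link $L$ transversally in at most four points each. Suppose that every $B_i$ meeting $L$ is contained in the interior of a trivial ball. Then $L$ can be changed inside the $B_i$, keeping the endpoints and the link type, so that all the $B_i$ become simple.
\end{lem}

\begin{proof}
Suppose that $B_i$ meets $L$ and lies in the interior of the trivial ball $U$. Replace the exterior of $U$ by a trivial ball $U'$, which turns $L$ into an unknot $O$. The part of $O$ on either side of $\partial B_i$ has no closed components. It has no local knots either, since the unknot has no nontrivial summands. So if $\partial B_i$ has two points of $L$, then $B_i$ is a trivial ball. If it has four, then any compressible side is a rational tangle, because a compressing disc splits it into two trivial balls.

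Call $B_i$ \emph{hard} if $\tau_i=L\cap B_i$ has four endpoints and is incompressible. We have shown that all other balls are simple. Let $B_i$ be hard. The four-punctured sphere $\partial B_i\setminus O$ is not $\pi_1$-injective in $S^3\setminus O$, whose group is $\mathbb Z$. By the loop theorem it is compressible, necessarily on the outside. The outer tangle of $O$ is then rational. Since $U'$ can be shrunk along its strand, a compressing disc of this tangle can be chosen to miss $U'$. This proves the following property of every hard ball:
\begin{itemize}
\item[$(*)$] the tangle cut from $L$ by the exterior of $B_i$ has a compressing disc $E$ such that $\tau_i(\partial E)$ is the unknot.
\end{itemize}
By Lemma \ref{lem:unique}, every compressing disc of that outer tangle then has this property.

We now argue by induction on the number of hard balls, assuming only that they satisfy $(*)$ and that the other balls are simple. Take a hard ball and an outer compressing disc $E$. Choose $E$ transverse to the boundaries of the other hard balls, with as few circles of intersection as possible. None of these circles bounds a disc in its punctured sphere, for otherwise surgery along an innermost such disc would lower their number.

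If there are circles, take one that is innermost in $E$, say on $\partial B_j$. It bounds a subdisc of $E$ that compresses $\partial B_j\setminus L$, and this subdisc lies outside $B_j$ because $B_j$ is hard. So, whether or not there are circles, some hard ball $B_j$ has an outer compressing disc that misses all the other hard balls.

Apply Lemma \ref{lem:swap} to this disc. The link changes only inside $B_j$, which becomes simple. The homeomorphism of that lemma fixes the other hard balls pointwise, so they still satisfy $(*)$. This completes the induction.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
For a tame link $L$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L$ lies in the Sierpi\'nski tetrahedron $\Sier$;
\item $L$ lies in the edge graph $G_n$ of some finite iteration;
\item $L$ is pentangular.
\end{enumerate}
\end{thm}

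\begin{proof}
Theorem \ref{thm:build} shows that (c) implies (b), and (b) implies (a) since $G_n\subset\Sier$. Assume (a), and let $L'$ be the $n$-cellular link of Lemma \ref{lem:straight}. Remove a thin collar from each block to make the blocks disjoint, and apply Lemma \ref{lem:replace}. We obtain an equivalent $n$-cellular link for which all blocks are simple. It is pentangular by Proposition \ref{prop:cellular}.
\end{proof}

\section{Knots outside the Sierpi\'nski tetrahedron}\label{sec:outside}

\subsection{Knots without essential Conway spheres}
A \emph{Conway sphere} of a knot is a sphere that crosses it transversally in four points. It is \emph{essential} if the tangles on both sides are incompressible.

\begin{prop}\label{prop:filling}
A prime knot $K$ with no essential Conway sphere lies in $\Sier$ if and only if it is a filling of the pentangle.
\end{prop}

\begin{proof}
Fillings are pentangular, so they lie in $\Sier$. Conversely, by Theorem \ref{thm:main} we can choose a pentangular decomposition of $K$ with the least number of pentangles.

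If there are at least two, then two of them share a sphere. It splits $K$ into tangles $t$ and $t'$, and we may assume that $t'$ has a compressing disc $E$. Then $t'$ is a rational tangle with local knots $J_1,J_2$ tied in its strands, and $K=t(\partial E)\#J_1\#J_2$. Since $K$ is prime, either $J_1$ and $J_2$ are both trivial or $t(\partial E)$ is the unknot. In the first case $t'$ is rational. In the second, Lemma \ref{lem:swap} replaces $t$ by a rational tangle. Either way the number of pentangles drops, a contradiction.

If there is one pentangle, $K$ is a filling. If there is none, $K=N(t)$ with $t$ rational, and this is the filling $N(\Pi(t,t_0,t_\infty,t_\infty))$.
\end{proof}

For a diagram $\mathcal D$ with $c$ crossings, let $s_A$ and $s_B$ be the numbers of circles obtained by giving all crossings the $A$-smoothing and the $B$-smoothing, respectively. Put $g(\mathcal D)=(2+c-s_A-s_B)/2$. The \emph{Turaev genus} of a knot is the minimum of $g(\mathcal D)$ over its diagrams. We write $\Sigma(K)$ for the double branched cover of $K$, and $v_3=1.0149\ldots$ for the volume of the regular ideal tetrahedron.

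\begin{thm}\label{thm:obstruction}
Let $K$ be a prime knot with no essential Conway sphere, and suppose that $K$ lies in $\Sier$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The bridge number of $K$ is at most $4$. It is at most $3$ if $\Sigma(K)$ has no metric of negative sectional curvature.
\item If $\Sigma(K)$ is hyperbolic, its volume is less than $10v_3$.
\item The Turaev genus of $K$ is at most $2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:filling}, $K$ is obtained by placing a rational tangle at each vertex of $K_5$.
\medskip

\emph{Counting maxima.} Order the vertices as $x_1,\dots,x_5$ in any way, and take a linear function on the simplex that decreases along this list. On the boundary $S^3$ it is a height function whose levels are spheres, and the edges of $K_5$ are monotone. At $x_i$, there are $i-1$ edges going up and $5-i$ going down.

A rational tangle with four lower ends can be drawn as a $4$-braid under two caps. One with three lower ends can be drawn as a $3$-braid under one cap, since $3$-braids act transitively on slopes. Bending a lower end upwards shows that one maximum also suffices for two lower ends. Turning the first two pictures upside down, we see that the tangles at $x_4$ and $x_5$ need no maxima. So the bridge number is at most $2+1+1=4$.

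The level sphere through $x_3$ meets the boundary tetrahedron at $x_3$ in a curve of elementary slope. If the tangle at $x_3$ is at distance one from this slope, it is a vertical $2$-braid and needs no maximum. Since the order is arbitrary, the bridge number is at most $3$ whenever one of the five tangles is at distance one from an elementary slope.
\medskip

\emph{The double cover.} Make each facet of the simplex a regular ideal hyperbolic tetrahedron. Every edge belongs to three facets, so the cone angle along $K_5$ is $\pi$. The double cover branched over the edges is therefore a complete hyperbolic manifold $M$ of volume $10v_3$ with five cusps. The manifold $\Sigma(K)$ is the Dehn filling of $M$ along the slopes of the five tangles. Hyperbolic Dehn filling strictly decreases volume \cite[Chapter 6]{Th}, which proves (b).

The cusps that cut each tetrahedron in equilateral triangles of side $1$ are embedded and have disjoint interiors. Each cusp torus double covers the surface of a regular tetrahedron of side $1$, so it is $\mathbb C/2\mathbb Z[e^{2\pi i/3}]$. The three elementary slopes have length $2$, and the slope $a/b$ has squared length
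\[
4(a^2-ab+b^2)=2\bigl(a^2+b^2+(a-b)^2\bigr).
\]
The numbers $|a|$, $|b|$, $|a-b|$ are the distances from $a/b$ to the elementary slopes. If none equals $1$, then none equals $0$. As one of them is the sum of the other two, the squared length is then at least $2(4+4+16)=48>(2\pi)^2$.

By the Gromov--Thurston theorem \cite{BH}, filling along slopes longer than $2\pi$ on disjoint embedded cusps gives a manifold with a metric of negative sectional curvature. We may apply it after shrinking the cusps slightly. So if $\Sigma(K)$ has no such metric, some tangle is at distance one from an elementary slope. This completes the proof of (a).
\medskip

\emph{Choosing a diagram.} At a vertex $x$, the three elementary slopes correspond to the three splittings of the other four vertices into two pairs. They cut the circle of slopes into three closed arcs. Choose an arc that contains the slope of the tangle at $x$. Let $\pi_x$ be the splitting whose elementary slope is not in that arc.

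Choose any vertex, and number the vertices so that it is $5$ and $\pi_5=\{12|34\}$. By Lemma \ref{lem:pent}, we can draw $K$ or its mirror image as in Figure \ref{fig:pi}, with the tangle at $5$ outside, those at $1,2$ in the cells $\NE,\SW$, and those at $3,4$ in the cells $\NW,\SE$. The splittings given by the diagonals of the five tangle diagrams are
\[
\{25|34\}\text{ at }1,\quad \{15|34\}\text{ at }2,\quad \{45|12\}\text{ at }3,\quad \{35|12\}\text{ at }4,\quad \{12|34\}\text{ at }5.
\]

A checkerboard colouring divides the crossings into two types, $+$ and $-$. Adjacent crossings have the same type exactly when the edge between them is alternating. Consider first the diagram with the diagonal elementary tangle at all five vertices. There the strand $\NE$--$\SW$ passes over at its four crossings, and the strand $\NW$--$\SE$ passes under at its four crossings. So we may assume that the crossings in the four cells have type $+$, while the central and outer crossings have type $-$.

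Let $\mathcal D_0$ be obtained from this diagram by switching the crossing at each vertex $x$ where $\pi_x$ is the diagonal splitting. By $(\mathcal T_3)$, a diagram of $K$ is obtained from $\mathcal D_0$ by doubling crossings and, for the slopes $0$ and $\infty$, by smoothing crossings. A doubling adds one to $c$ and one to $s_A+s_B$. A smoothing lowers $c$ by one and changes $s_A+s_B$ by one. Neither increases $g$, so it suffices to find a choice of outer vertex with $g(\mathcal D_0)\le2$.

The checkerboard graph of $\mathcal D_0$ is $K_4$, and opposite vertices of the octahedron correspond to disjoint edges. The two extreme smoothings are the boundaries of neighbourhoods of the two spanning subgraphs formed by the edges of each type. Hence $g(\mathcal D_0)=(8-s_A-s_B)/2$ exceeds $2$ only if both subgraphs are spanning trees. Two complementary spanning trees of $K_4$ are paths. In that case the three pairs of opposite crossings have types $(+,+)$, $(-,-)$ and $(+,-)$, in some order.

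The outer crossing has been switched, so it forms the pair $(+,-)$ with the central one. Thus $g(\mathcal D_0)>2$ requires that both crossings be switched in one of the pairs $\{1,2\}$, $\{3,4\}$, and that neither be switched in the other.

Call a triple of vertices \emph{aligned} if the remaining two vertices form a pair of $\pi_x$ for every $x$ in the triple. An aligned triple containing $5$ must be $\{1,2,5\}$ or $\{3,4,5\}$. The first is aligned exactly when the crossings at $1$ and $2$ are both switched, and similarly for the second. So if $g(\mathcal D_0)>2$, the outer vertex belongs to exactly one aligned triple. If this happened for all five choices of outer vertex, the aligned triples would partition a set of five elements. This is impossible, and (c) follows.
\end{proof}

\subsection{Torus knots}

\begin{thm}\label{thm:torus}
Let $2\le p<q$ be coprime. The torus knot $T(p,q)$ lies in the Sierpi\'nski tetrahedron if and only if $p=2$ or
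\[
(p,q)\in\{(3,4),\,(3,5),\,(3,7),\,(3,8)\}.
\]
In particular, Conjecture \ref{conj} is false.
\end{thm}

\begin{proof}
The knot $T(p,q)$ is prime, has no essential Conway sphere \cite{Ts}, and has bridge number $p$ \cite{Sch}. Its double branched cover is Seifert fibred, so it has no metric of negative curvature. If the knot lies in $\Sier$, then $p\le3$ by Theorem \ref{thm:obstruction}(a).

Let $p=3$ and $q\ge10$. Write the symmetrized Alexander polynomial as $\sum_i(-1)^it^{n_i}$ with $n_0>n_1>\cdots$. Up to a power of $t$, it equals $(1-t)\sum_s t^s$, where $s$ runs over the semigroup generated by $3$ and $q$. Therefore
\[
n_0-n_i=0,1,3,4,6,7,9\qquad(i=0,\dots,6).
\]
Since $T(3,q)$ has a positive lens space surgery, \cite[Theorem 1.2]{OS} shows that its knot Floer homology is nonzero in Alexander grading $n_i$ and Maslov grading $m_i$, where $m_0=0$ and
\[
m_i=\begin{cases}m_{i-1}+1-2(n_{i-1}-n_i)&\text{for odd }i,\\ m_{i-1}-1&\text{for even }i>0.\end{cases}
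\]
Thus $m_6=-6$ and $(n_0-m_0)-(n_6-m_6)=3$. By Lowrance's theorem \cite{Lo}, any two values of the Alexander grading minus the Maslov grading differ by at most the Turaev genus. So the Turaev genus is at least $3$, and Theorem \ref{thm:obstruction}(c) excludes this knot. Only the listed cases remain.
\medskip

Conversely, $T(2,q)$ is algebraic. For the other four knots, let $x,y$ be the standard generators of the $3$-braid group. Then $xyx=yxy$, and $(xy)^3$ is central. The braid $xy^3$ is conjugate to $yxy^2=(xy)^2$, so $(xy^3)^3=(xy)^6$. Writing $\sim$ for conjugacy, we get
\begin{align*}
(xy)^4&=x\,(xy)^3\,y=x^2yxyxy^2, &
(xy)^5&\sim x\,(xy)^3\,y^3=x^2yxyxy^4,\\
(xy)^7&=x\,(xy^3)^3\,y=x^2y^3xy^3xy^4, &
(xy)^8&\sim x\,(xy^3)^3\,y^3=x^2y^3xy^3xy^6.
\end{align*}
Each of these words has six syllables, and one of the exponents is $1$. Its closure is therefore a diagram on $6^*$ with a rational tangle at every vertex, one of which is a single crossing. Corollary \ref{cor:algebraic}(b) applies.
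\end{proof}

The knots $T(3,7)$ and $T(3,8)$ are not algebraic \cite{BS}, so the pentangular class is strictly larger than the algebraic one. The knot $T(4,5)$ has fifteen crossings. We have not determined the least crossing number of a knot outside $\Sier$, although Proposition \ref{prop:filling} turns this question, for knots without essential Conway spheres, into one about fillings of the pentangle.

\end{document}
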